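\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\renewcommand\k{\mathfrak{k}}
\renewcommand\t{\mathfrak{t}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\ca{\mathcal}
\newcommand\RR{\operatorname{RR}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\tr{\operatorname{tr}}
\newcommand\grad{\operatorname{grad}}
\newcommand\dv{\operatorname{div}}
\newcommand\dist{\operatorname{dist}}
\newcommand\spn{\operatorname{span}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\quot{/\kern-.7ex/}
\newcommand\inv{^{-1}}
\newcommand\impl{_{\mathrm{impl}}}
\newcommand\eps{\varepsilon}

\begin{document}

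\title[Quantization commutes with implosion]{A Short Proof that
Quantization Commutes with Implosion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guillemin, Jeffrey and Sjamaar proved that the quantization of the
imploded cross-section of a compact Hamiltonian $K$-manifold is the
space of highest-weight vectors in the quantization of the manifold.
Their proof rests on symplectic surgery and on the singular
``quantization commutes with reduction'' theorem.  We derive the
result from one integral inequality, without computing the index of
any reduced space.  We also give a brief proof of their description of
the universal imploded cross-section as an affine variety.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

A representation of a compact connected Lie group $K$ can be recovered
from the action of a maximal torus $T$ on its highest-weight vectors.
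Guillemin, Jeffrey and Sjamaar \cite{gjs} found the corresponding
operation in symplectic geometry.  It turns a Hamiltonian $K$-manifold
$M$ into a singular Hamiltonian $T$-space $M\impl$.  Their paper
culminates in the theorem that makes the correspondence exact: the
Riemann-Roch character of $M\impl$, defined by means of a partial
desingularization $\tilde M$, is the highest-weight part of the
Riemann-Roch character of $M$.  The purpose of this paper is to prove
that theorem directly.

In \cite{gjs} it is deduced from two results of Meinrenken and Sjamaar
\cite[Theorems 2.9 and 6.8]{ms}, which depend on a gluing formula and
through it on the fixed-point formula for orbifolds.  One can also
arrive at it by showing that the multiplicities on both sides are
indices of the same reduced spaces.  This requires the singular
``quantization commutes with reduction'' theorem, whose later proofs
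use transversally elliptic symbols (Paradan \cite{paradan}, Paradan
and Vergne \cite{pv}) or partition functions and stationary phase
(Szenes and Vergne \cite{sv}, Loizides \cite{loizides}).  The analytic
method of Tian and Zhang \cite{tz,tz-singular} uses harmonic
oscillators at the critical points of the norm-square of the moment
map and Bismut-Lebeau localization along its zero fibre.

Our starting point is that the multiplicities need only be compared,
not computed.  The orbifold $M'$ induced from $\tilde M$ is isomorphic
to $M$ except near the walls of the Weyl chamber.  (See Section
\ref{section;cut}.)  So it is enough to know that a multiplicity
depends only on a neighbourhood of one fibre of the moment map, and
that this fibre may be moved slightly off the walls.  The first point
is settled in Section \ref{section;locality}, where we couple the
Dirac operators of two spaces and show, by integrating by parts
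against an explicit global vector field, that the coupled operator has
no invariant kernel.  The second point is Euclidean geometry and
occupies Section \ref{section;weights}, where the proof is completed.
No local models, no spectral asymptotics and no induction on the rank
are involved.  Singular values of the moment map and degenerate moment
polytopes need no separate treatment.

Many of the ingredients are borrowed.  Locality of the multiplicity
was obtained by surgery by Meinrenken \cite{meinrenken}, and $M'$ is a
nonabelian cut in the sense of Woodward \cite{woodward}.  The deformed
Dirac operator, its Bochner formula and the pointwise bound at
critical points are due in substance to Tian and Zhang \cite{tz},
whose work is the closest to ours.  Coupling two operators is a
familiar way to prove relative index theorems; cf.\ Bunke
\cite{bunke}.  Lemma \ref{lemma;minimum} goes back to Kirwan
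\cite{kirwan;book}, and a similar use of connectedness occurs in
\cite{loizides}.  Shifting the level while keeping the line bundle
fixed is a device of \cite{ms}; see also \cite{paradan,sv,loizides}.
What appears to be new is the vector field \eqref{equation;zeta},
which reduces all the analysis to a single inequality, and the use of
that inequality to compare $M$ with $M'$.

The other principal result of \cite{gjs} identifies $(T^*K)\impl$ with
the basic affine variety.  It is proved in Section
\ref{section;affine}, which is independent of the rest.  There the
embedding is that of \cite{gjs} and the description of its image as a
$K$-sweep is taken from Kirwan \cite[\S3]{kirwan;implosion}.  The gain
is more modest: the moment map gives injectivity and the symplectic
form at the same time, and neither the Vinberg-Popov classification of
orbits nor Atiyah's theorem on torus orbit closures is needed.


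\section{The desingularization}\label{section;cut}

Fix a closed Weyl chamber $\t^*_+$ and identify $\k^*$ with $\k$ by an
invariant inner product.  Moment maps satisfy
$d\Phi^\xi=\iota(\xi_M)\omega$.  Faces of $\t^*_+$ are relatively
open, and $K_\sigma$ is the centralizer of a face $\sigma$.  We write
$V_\mu$ for the irreducible $K$-module of highest weight $\mu$,
$\C_\mu$ for a character, $N$ for the maximal unipotent subgroup of
$G=K^\C$ given by the positive roots, and $\theta=k\inv dk$ for the
Maurer-Cartan form.

Let $L$ be an equivariant line bundle on a compact Hamiltonian
$K$-orbifold $(X,\Psi)$.  (Bundles on orbifolds are orbibundles, and
fibres and tangent spaces are taken in uniformizing charts.)  The
equivariant index of the Dolbeault-Dirac operator with coefficients in
$L$ is denoted by $\RR(X,L)$.  An element $\xi$ of the stabilizer
$\k_x$ acts on $L_x$ by a scalar, which we write as $2\pi
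i\,\ell_x(\xi)$.

Besides the elementary theory of Dirac operators we use the following
standard facts.
\begin{enumerate}
\item[(a)]
\emph{Convexity} \cite[Theorem 1.1]{lmtw}.  If $X$ is connected, then
$\Psi(X)\cap\t^*_+$ is a convex polytope and the fibres of $\Psi$ are
connected.  So the preimage of a closed convex subset of $\t^*_+$ is
connected.
\item[(b)]
\emph{Cross-sections} \cite[\S3]{lmtw}.  The preimage $Y$ of a small
ball about $\beta$ in $\k_\beta$ is a symplectic suborbifold, and
$K\times^{K_\beta}Y\to X$ is an open embedding.  If $X$ is connected,
one face $\tau$, the \emph{principal face}, meets the polytope in a
dense subset.  The same statements then hold for $Y=\Psi\inv(\tau)$
and $K_\tau$, and $[K_\tau,K_\tau]$ acts trivially on
$\Psi\inv(\tau)$.
\item[(c)]
\emph{Borel-Weil-Bott.}  If $\gamma\in\sigma$ and $\mu\in\bar\sigma$
is a weight, the index of the coadjoint orbit $K\gamma$ with
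coefficients in $K\times^{K_\sigma}\C_\mu$ is $V_\mu$.  In other
words, $\Ind_{K_\sigma}^K\C_\mu=V_\mu$, where $\Ind$ is holomorphic
induction.
\item[(d)]
\emph{Multiplicativity} \cite[\S3]{meinrenken}.  The index is
multiplicative for products.  For an equivariant bundle $E$ on a
compact almost complex $K_\sigma$-orbifold $Y$ we have
$\RR(K\times^{K_\sigma}Y,K\times^{K_\sigma}E)
=\Ind_{K_\sigma}^K\RR(Y,E)$, where $K/K_\sigma$ has the complex
structure of the coadjoint orbits through $\sigma$.
\end{enumerate}

Now let $(M,\omega,\Phi)$ be a compact connected Hamiltonian
$K$-manifold with polytope $\Delta$, principal face $\tau$ and
equivariant prequantum bundle $L$.  By Kostant's formula
\begin{equation}\label{equation;kostant}
\ell_m(\xi)=\Phi^\xi(m)\qquad\text{for $\xi\in\k_m$}.
\end{equation}
Put $M_\tau=\Phi\inv(\tau)$.  Since $[K_\tau,K_\tau]$ has no
nontrivial characters, it acts trivially on $L|_{M_\tau}$.  So
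$K_\tau$ and $T$ act on this bundle through their common quotient
$T_\tau=K_\tau/[K_\tau,K_\tau]$.  Let $X[\tau]$ be the symplectic
toric $T_\tau$-manifold (or orbifold) with moment polyhedron
$-\bar\tau$.  Call $\lambda_0\in\tau$ \emph{generic} if it is a
regular value of the diagonal $T_\tau$-moment map on $M_\tau\times
X[\tau]$.

\begin{definition}[{\cite[\S7]{gjs}}]
For small generic $\lambda_0\in\tau$ put
$$
\tilde M=(M_\tau\times X[\tau])\quot_{\lambda_0}T_\tau,\qquad
\tilde L=(L|_{M_\tau}\boxtimes\C)\quot_{\lambda_0}T_\tau,
$$
with the $T$-action and moment map $\tilde\Phi$ that come from the
first factor.  The \emph{quantization of the imploded cross-section}
is $\RR(M\impl,L\impl)=\RR(\tilde M,\tilde L)$.
\end{definition}

The orbifold $\tilde M$ is the symplectic cut of $M_\tau$ by the cone
$\lambda_0+\bar\tau\subseteq\tau$.  As a space it is a quotient of
$\Phi\inv(\lambda_0+\bar\tau)$, so it is compact, and connected by
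(a).  Over $\lambda_0+\tau$ the pair $(\tilde M,\tilde L)$ is
isomorphic to $(M_\tau,L)$.

We make $\tilde M$ into a $K$-space by setting
$$
M'=K\times^{K_\tau}\tilde M,\qquad L'=K\times^{K_\tau}\tilde L,\qquad
\Phi'([k,z])=k\tilde\Phi(z).
$$
If $\tilde\omega$ is the symplectic form of $\tilde M$, the closed
form $\tilde\omega-d\langle\tilde\Phi,\theta\rangle$ on $K\times\tilde
M$ descends to $M'$ and has moment map $\Phi'$.  At $[1,z]$ it is the
direct sum of $\tilde\omega$ and the form of the coadjoint orbit
through $\tilde\Phi(z)\in\tau$.  Hence it is symplectic, and (d) gives
\begin{equation}\label{equation;induce}
\RR(M',L')=\Ind_{K_\tau}^K\RR(\tilde M,\tilde L).
\end{equation}
The pullback of $\omega$ to $K\times M_\tau$ is given by the same
formula, $\omega-d\langle\Phi,\theta\rangle$.  So by (b) the preimages
of $K(\lambda_0+\tau)$, which are open in $M$ and $M'$, are isomorphic
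as Hamiltonian $K$-manifolds with line bundles:
\begin{equation}\label{equation;agree}
(M,L)\cong(M',L')\quad\text{over $K(\lambda_0+\tau)$}.
\end{equation}

\begin{example}
Let $K=\mathbf{SU}(2)$, $M=\mathbb P^1\times\mathbb P^1$ and $L=\ca
O(1,1)$, so that $\Delta=[0,2]$ and $\RR(M,L)=V_0+V_2$.  Then $\tilde
M$ is an orbifold sphere with moment image $[\lambda_0,2]$, but the
weights of $\tilde L$ at its poles are $0$ and $2$.  Thus
\eqref{equation;kostant} fails for $\tilde L$ and $L'$.  For this
reason the next section assumes only an inequality.
\end{example}


\section{Locality}\label{section;locality}

Let $(X,\omega,\Psi)$ be a compact connected Hamiltonian $K$-orbifold
and $L$ any equivariant line bundle on $X$.  Choose an invariant
compatible almost complex structure $J$, and use the metric
$\omega(\cdot,J\cdot)$ to identify quadratic forms with symmetric
operators.  Put
$$
h=\tfrac12\abs\Psi^2,\qquad\kappa(x)=(\Psi(x))_X(x),\qquad
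H=\nabla\grad h.
$$
We have $\grad\Psi^\xi=J\xi_X$ and $\grad h=J\kappa$.  Thus $x$ is a
critical point of $h$ if and only if $\beta=\Psi(x)$ is in $\k_x$.  At
such a point let $Q$ be the Hessian of $\Psi^\beta$.  Then $\beta$
acts on $T_xX$ as $-JQ$, the operator $Q$ commutes with $J$, and
\begin{equation}\label{equation;hessian}
H(u,u)=Q(u,u)+\abs{d\Psi(u)}^2.
\end{equation}
We write $H=H_+-H_-$ for the decomposition into positive and negative
parts and put $\abs H=H_++H_-$.  Traces are taken over $\R$.

\begin{lemma}\label{lemma;minimum}
If $\Psi\inv(0)$ is nonempty, then $H_-\ne0$ at every critical point
with $\beta\ne0$.
\end{lemma}

\begin{proof}
Let $x$ be a critical point with $\beta\ne0$ and $H\ge0$.  We first
show that it is a local minimum.  Let $Y$ be the cross-section at
$\beta$.  The space $T_xY$ is the sum of the kernel and the image of
the action of $\beta$.  The operator $Q$ kills the kernel.  On the
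image the forms $Q$ and $H$ agree by \eqref{equation;hessian}, since
$d\Psi(\beta u)=[\beta,d\Psi(u)]=0$ for $u\in T_xY$.  So $Q\ge0$ on
$T_xY$.  As a component of a moment map, $\Psi^\beta|_Y$ is a
Morse-Bott function, and therefore $\Psi^\beta\ge\abs\beta^2$ on a
neighbourhood of $x$ in $Y$.  It follows that $\abs\Psi\ge\abs\beta$
on its $K$-saturation, which is a neighbourhood of $x$ in $X$.

The local minima at the level $h(x)$ are thus exactly the critical
points at that level with $H\ge0$, so they form a closed set.  Being
local minima, they also form an open subset of $\{h\le h(x)\}$, which
is connected by (a).  Hence $h\ge h(x)>0$ everywhere, a contradiction.
\end{proof}

The spinor bundle is $S=\Lambda_\C(TX,J)\otimes L$, graded by parity,
with Clifford multiplication $c(u)=(u\wedge)-(u\wedge)^*$.  Choose an
invariant metric on $L$ and an invariant unitary Clifford connection
$\nabla$ on $S$.  The Dirac operator $D=\sum_ac(e_a)\nabla_{e_a}$ is
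self-adjoint, it has index $\RR(X,L)$, and by Lichnerowicz's formula
$D^2-\nabla^*\nabla$ has order zero.  Following \cite{tz} we put
$D_t=D+it\,c(\kappa)$.

\begin{lemma}\label{lemma;estimate}
There exist a continuous function $f$ and a constant $C$ such that
$$
\norm{D_ts}^2\ge\int_X\Bigl(t^2\bigl(\abs\kappa^2-\abs\zeta^2\bigr)
+t(f+\dv\zeta)-C\Bigr)\abs s^2
$$
for all $t\ge0$, all vector fields $\zeta$ and all invariant sections
$s$.  At each critical point of $h$ we have
$f(x)\ge4\pi\ell_x(\beta)-\tr H_+$.
\end{lemma}

\begin{proof}
An element $\xi\in\k$ acts on sections as $m(\xi)-\nabla_{\xi_X}$,
where $m(\xi)$ is an endomorphism of $S$, equal at the zeros of
$\xi_X$ to the action of $\xi$ on the fibre.  So $\nabla_\kappa
s=m(\Psi)s$ if $s$ is invariant.  Since
$Dc(\kappa)+c(\kappa)D=\sum_ac(e_a)c(\nabla_{e_a}\kappa)-2\nabla_\kappa$,
on invariant sections
$$
D_t^2=D^2+t^2\abs\kappa^2+tF,\qquad
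F=i\sum_ac(e_a)c(\nabla_{e_a}\kappa)-2i\,m(\Psi).
$$
Let $f$ be the least eigenvalue of the Hermitian part of $F$.  The
inequality now follows from Lichnerowicz's formula and
$$
0\le\norm{\nabla s+t\zeta^\flat\otimes s}^2
=\norm{\nabla s}^2+\int_X\bigl(t^2\abs\zeta^2-t\dv\zeta\bigr)\abs s^2.
$$

At a critical point $\nabla\kappa=-JH$.  This operator is traceless,
so only its skew part contributes to $F$.  The skew part is $-JH'$,
where $H'=\frac12(H-JHJ)$ is Hermitian.  Choose a unitary basis with
$H'e_j=b_je_j$, so that $2b_j=H(e_j,e_j)+H(Je_j,Je_j)$.  Let $n_j$ be
the projection of $\Lambda_\C T_xX$ onto the monomials containing
$e_j$.  Then $c(e_j)c(Je_j)=i(2n_j-1)$, and hence
$$
i\sum_ac(e_a)c(\nabla_{e_a}\kappa)=-2i\sum_jb_j\,c(e_j)c(Je_j)
=4\widehat{H'}-\tr H.
$$
Here the hat denotes the extension of an operator to a derivation of
the exterior algebra, so that $\widehat{H'}=\sum_jb_jn_j$.
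Furthermore $m(\beta)=-i\widehat Q+2\pi i\,\ell_x(\beta)$, and $H'\ge
Q$ by \eqref{equation;hessian}.  Therefore
$$
F=4\widehat{H'}-2\widehat Q-\tr H+4\pi\ell_x(\beta)
\ge2\widehat{H'}-\tr H+4\pi\ell_x(\beta).
$$
On the monomial $\bigwedge_{j\in I}e_j$ the operator
$2\widehat{H'}-\tr H$ has eigenvalue $-2\sum_{j\notin I}b_j$.  This is
minus the trace of the form $H$ on a subspace of $T_xX$, so it is at
least $-\tr H_+$.
\end{proof}

\begin{definition}
The pair $(X,L)$ is \emph{admissible} if $\ell_x(\Psi(x))\ge0$ at all
critical points $x$ of $h$, the inequality being strict in case
$\Psi\inv(0)$ is empty.
\end{definition}

For an admissible pair the two lemmas give
\begin{equation}\label{equation;positive}
f+\tr\abs H\ge4\pi\ell_x(\beta)+\tr H_->0
\qquad\text{wherever $\kappa=0$ and $\Psi\ne0$}.
\end{equation}

\begin{theorem}\label{theorem;locality}
Let $(X_1,L_1)$ and $(X_2,L_2)$ be admissible pairs.
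\begin{enumerate}
\item\label{item;equal}
If the zero fibres of the moment maps have invariant open
neighbourhoods which are isomorphic as Hamiltonian $K$-orbifolds with
line bundles, then $\RR(X_1,L_1)^K=\RR(X_2,L_2)^K$.
\item\label{item;empty}
If the zero fibre in $X_1$ is empty, then $\RR(X_1,L_1)^K=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call the common neighbourhood $U$.  Take an invariant smooth function
$\varphi\ge0$ with compact support in $U$ which is positive on the
zero fibre.  Choose the almost complex structures, metrics and
connections of the two spaces to agree near its support.  We regard
$\varphi$, $\kappa$, $f$, etc.\ as defined on $X=X_1\sqcup X_2$,
reverse the grading of $S$ over $X_2$, and put
$$
\ca D_t(s_1,s_2)=(D_ts_1+t\varphi s_2,\;-D_ts_2+t\varphi s_1).
$$
This is an odd, self-adjoint, bounded perturbation of $D\oplus(-D)$.
Its index on invariant sections is therefore
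$\RR(X_1,L_1)^K-\RR(X_2,L_2)^K$, and it suffices to show that for some
$t$ it has no invariant kernel.  The diagonal entries of $\ca D_t^2$
are $D_t^2+t^2\varphi^2$ and the off-diagonal entries are $\pm
t[D_t,\varphi]=\pm t\,c(\grad\varphi)$.  So by Lemma
\ref{lemma;estimate}, for invariant $s$,
\begin{equation}\label{equation;main}
\norm{\ca D_ts}^2\ge\int_X(t^2p+tq-C)\abs s^2,
\end{equation}
where $p=\abs\kappa^2-\abs\zeta^2+\varphi^2$ and
$q=f+\dv\zeta-\abs{d\varphi}$.  For $\delta>0$ we take
\begin{equation}\label{equation;zeta}
\zeta=H(H^2+\delta^2)^{-1/2}\grad h.
\end{equation}
This field is smooth, and $\abs\zeta<\abs\kappa$ wherever
$\kappa\ne0$.  So $p\ge0$, and the zero set of $p$ is the compact set
$\{\kappa=0,\ \varphi=0\}$, which does not depend on $\delta$.  On
this set $\Psi\ne0$, $d\varphi=0$ and, because $\grad h=0$,
$$
\dv\zeta=\tr\bigl(H^2(H^2+\delta^2)^{-1/2}\bigr)
\ge\tr\abs H-\delta\dim X.
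$$
By \eqref{equation;positive} we can fix $\delta$ so that $q>0$ on the
zero set of $p$.  By compactness $tp+q$ is then bounded below by a
positive constant for all large $t$.  Hence $t^2p+tq-C>0$ everywhere
for large $t$, and \eqref{equation;main} proves \eqref{item;equal}.
For \eqref{item;empty} use the same argument with $X_2=\emptyset$ and
$\varphi=0$.
\end{proof}


\section{Highest weights}\label{section;weights}

We return to the spaces of Section \ref{section;cut}.  Let
$(Z,L_Z,\Phi_Z)$ stand for any of $M$, $M'$ and $\tilde M$ with its
line bundle and moment map.  For $z\in Z$ consider the nonempty affine
subspace
$$
A_z=\{\,\nu\in\t\mid\text{$\langle\nu,\xi\rangle=\ell_z(\xi)$ for all
$\xi\in\t_z$}\,\}.
$$
The next lemma says that Kostant's formula holds on $Z$ up to a small
error.

\begin{lemma}\label{lemma;walls}
There exist a finite set $\ca A$ of affine subspaces of $\t$ with
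rational directions and a constant $C_0$, both independent of
$\lambda_0$, such that $A_z\in\ca A$ and $\dist(\Phi_Z(z),A_z)\le
C_0\abs{\lambda_0}$ whenever $\Phi_Z(z)\in\t$.
\end{lemma}

\begin{proof}
As $M$ is compact, only finitely many subalgebras $\t_m$ occur.  The
fixed set of each has finitely many components, and on each component
its weight on $L$ is constant.  So there are finitely many $A_m$ with
$m\in M$.  Let $\ca A$ consist of the Weyl group translates of the
nonempty sets $A_m\cap\spn\sigma$, where $\sigma$ is any face of
$\t^*_+$.  For $Z=M$ the assertion follows from
\eqref{equation;kostant}.

A point of $M'$ whose image lies in $\t$ can be moved into $\tilde M$
by the normalizer of $T$.  It remains to consider $z=[m,u]\in\tilde
M$, where $m\in M_\tau$ and $u\in X[\tau]$.  Let $\sigma$ be the face
containing $\Phi(m)-\lambda_0$.  Then $u$ lies over $-\sigma$, so
$\t_u=\sigma^\perp$.  The stabilizer of $z$ is $\t_z=\t_m+\t_u$.  The
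first summand acts on $\tilde L_z$ as it does on $L_m$.  The second
acts trivially, because over $M_\tau\times\{u\}$ its action on
$L\boxtimes\C$ coincides with the diagonal action, by which we have
divided.  Thus $A_z=A_m\cap\spn\sigma$.  With an origin chosen in this
intersection, the distances to $A_z$ and to $\spn\sigma$ are seminorms
on $A_m$ with the same kernel.  So the first is at most $C_0$ times
the second, with one constant for the finitely many pairs
$(A_m,\sigma)$.  Finally, $\tilde\Phi(z)=\Phi(m)$ lies in $A_m$ and
within $\abs{\lambda_0}$ of $\spn\sigma$.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.3]{gjs}}]\label{theorem;main}
For all sufficiently small generic $\lambda_0\in\tau$,
$$
\RR(M,L)=\Ind_T^K\RR(M\impl,L\impl)\quad\text{and}\quad
\RR(M\impl,L\impl)=\RR(M,L)^N.
$$
\end{theorem}

\begin{proof}
Since $\Delta$ is compact and the members of $\ca A$ have rational
directions, there is an $\eps>0$ such that a weight at distance
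$\le2\eps$ from a member of $\ca A\cup\{\Delta\}$ belongs to that
member.  Attach a point $\gamma$ to each weight $\mu$ as follows.  If
$\mu\notin\Delta$, put $\gamma=\mu$.  For each of the finitely many
$\mu\in\Delta$ choose $\gamma\in\Delta\cap\tau$ with
$\abs{\gamma-\mu}<\eps$.  Take $\lambda_0$ so small that these last
points lie in $\lambda_0+\tau$ and that $C_0\abs{\lambda_0}<\eps$.

Let $(\ca K,Z)$ be one of $(K,M)$, $(K,M')$ and $(T,\tilde M)$, and
let $\mu$ be a weight, dominant if $\ca K=K$.  Then $\mu$ is a
character of $\ca K_\gamma$.  Let $(\ca K\gamma)^-$ be the coadjoint
orbit with the opposite symplectic form (a point if $\ca K=T$), and
put
$$
X=Z\times(\ca K\gamma)^-,\qquad\Psi(z,\eta)=\Phi_Z(z)-\eta,\qquad
L_X=L_Z\boxtimes(\ca K\times^{\ca K_\gamma}\C_{-\mu}).
$$
By (c) and (d), $\RR(X,L_X)^{\ca K}$ is the multiplicity in
$\RR(Z,L_Z)$ of the irreducible $\ca K$-module of highest weight
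$\mu$.  The zero fibre of $\Psi$ is nonempty precisely when
$\mu\in\Delta$.

We claim that $(X,L_X)$ is admissible.  Every critical point is
conjugate to one of the form $x=(z,\gamma)$.  Then
$\beta=\Phi_Z(z)-\gamma$ fixes $z$ and $\gamma$, so after conjugating
by $\ca K_\gamma$ we may assume $\beta\in\t_z$ and $\Phi_Z(z)\in\t$.
By Lemma \ref{lemma;walls} there is a $\nu\in A_z$ within $\eps$ of
$\Phi_Z(z)$.  We have
$$
\ell_x(\beta)=\langle\nu-\mu,\beta\rangle\qquad\text{and}\qquad
\abs{(\nu-\mu)-\beta}<2\eps.
$$
So $\ell_x(\beta)>0$ as soon as one of the vectors $\beta$ and
$\nu-\mu$ is longer than $2\eps$.  If $\mu\notin\Delta$, then
$\abs\beta\ge\dist(\mu,\Delta)>2\eps$.  (For $\ca K=K$ we use here
that the point of a Weyl group orbit nearest to $\mu$ is the dominant
one.)  If $\mu\notin A_z$, then $\abs{\nu-\mu}>2\eps$.  In the
remaining case $\mu\in\Delta\cap A_z$, so the zero fibre is nonempty
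and $\ell_x(\beta)=0$.  This proves the claim.

Write $\RR(\tilde M,\tilde L)=\sum_\mu a_\mu\C_\mu$.  Theorem
\ref{theorem;locality}\eqref{item;empty}, applied to $(T,\tilde M)$,
shows that $a_\mu=0$ unless $\mu\in\Delta$.  Hence
$\RR(M',L')=\sum_\mu a_\mu V_\mu$ by \eqref{equation;induce} and (c).
Next apply Theorem \ref{theorem;locality} to $(K,M)$ and $(K,M')$.  If
$\mu\notin\Delta$, then $V_\mu$ occurs in neither index.  If
$\mu\in\Delta$, then $\gamma\in\lambda_0+\tau$, so by
\eqref{equation;agree} the two pairs $(X,L_X)$ are isomorphic near
their zero fibres, and $V_\mu$ has the same multiplicity in both
indices.  Thus $\RR(M,L)=\sum_\mu a_\mu V_\mu$.  Both assertions
follow, because $\Ind_T^K\C_\mu=V_\mu$ and $V_\mu^N=\C_\mu$ for
dominant $\mu$.
\end{proof}


\section{The basic affine variety}\label{section;affine}

The universal imploded cross-section $(T^*K)\impl$ is the quotient of
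$K\times\t^*_+$ by the relation $(k,\lambda)\sim(kk',\lambda)$ for
$k'\in[K_\lambda,K_\lambda]$.  The group $K$ acts by left
multiplication, and $t\in T$ acts by
$(k,\lambda)\mapsto(kt\inv,\lambda)$.  The strata are the images of
the sets $K\times\sigma$, with the symplectic forms induced by
$d\langle\lambda,\theta\rangle$.

As in \cite[Theorem 6.11]{gjs}, let $K$ be the product of a torus and
a simply connected semisimple group.  The monoid of dominant weights
is generated by the set $\Pi$ consisting of the fundamental weights
$\varpi_p$ and the weights $\pm\chi_j$, where the $\chi_j$ form a
basis for the characters of $K$.  Choose a unit highest-weight vector
$v_\varpi$ in each summand of the unitary $K$-module
$E=\bigoplus_{\varpi\in\Pi}V_\varpi$.  Make $E$ a $K\times T$-module
by letting the second factor act on $V_\varpi$ with weight $-\varpi$.
The flat K\"ahler form of $E$ is $d\alpha$, where
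$\alpha_v(w)=\frac12\Im\langle w,v\rangle$.  Let $B$ be the Borel
subgroup containing $N$ and $P_\sigma=K_\sigma^\C B$ the parabolic
subgroup of a face $\sigma$.

\begin{theorem}[{\cite[Theorem 6.11]{gjs}}]
There is a closed $K\times T$-equivariant embedding of $(T^*K)\impl$
into $E$, symplectic on every stratum, whose image is a $G\times
T^\C$-stable affine variety with coordinate ring $\C[G]^N$.  The
stratum of $\sigma$ is mapped onto a $G$-orbit of type
$G/[P_\sigma,P_\sigma]$.
\end{theorem}

\begin{proof}
Let $O$ be the set of vectors $\sum c_\varpi v_\varpi$ with
$c_{\chi_j}c_{-\chi_j}=1$ for all $j$, and $O_+$ the subset where all
$c_\varpi\ge0$.  The map $O_+\to\t^*_+$ given by $\pi\sum
c_\varpi^2\varpi$ has coordinates $\pi c_{\varpi_p}^2$ and
$\pi(c_{\chi_j}^2-c_{\chi_j}^{-2})$.  It is therefore a homeomorphism,
and its inverse $s$ is smooth on each face.  The map $\ca
F(k,\lambda)=ks(\lambda)$ is proper and $K\times T$-equivariant.
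Since $\langle\xi v_\varpi,v_\varpi\rangle=2\pi i\,\varpi(\xi)$ for
$\xi\in\k$,
\begin{equation}\label{equation;moment}
\alpha_v(\xi v)=\langle k\lambda,\xi\rangle\qquad\text{for $v=\ca
F(k,\lambda)$}.
\end{equation}
So $v$ determines $k\lambda$, hence $\lambda$ and the coset
$kK_\sigma$, where $\sigma$ is the face of $\lambda$.  The vectors
$v_\varpi$ occurring in $s(\lambda)$ are those with
$\varpi\in\Pi\cap\bar\sigma$.  On these $K_\sigma$ acts by the
characters $\varpi$, which generate its character group.  Thus the
stabilizer of $s(\lambda)$ in $K_\sigma$ is $[K_\sigma,K_\sigma]$, and
$\ca F$ induces a closed embedding of $(T^*K)\impl$.  As $s$ has real
coefficients, $s^*\alpha=0$, and \eqref{equation;moment} gives $\ca
F^*\alpha=\langle\lambda,\theta\rangle$ on $K\times\sigma$.  So the
embedding is symplectic, and in particular immersive, on each stratum.

Put $v_\sigma=\sum_{\varpi\in\Pi\cap\bar\sigma}v_\varpi$.  Both
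$Ts(\sigma)$ and $Bv_\sigma$ consist of the vectors in $O$ whose
nonzero coefficients are indexed by $\Pi\cap\bar\sigma$.  Since
$G=KB$, the image of the stratum is $Ks(\sigma)=Gv_\sigma$.  The
stabilizer of $v_\sigma$ preserves the lines $\C v_\varpi$ for
$\varpi\in\Pi\cap\bar\sigma$, so it lies in $P_\sigma$, where it is
the common kernel of all characters.  This kernel is
$[P_\sigma,P_\sigma]$, because $P_\sigma/[P_\sigma,P_\sigma]$ is a
torus.

The image of $\ca F$ is closed and contains the orbit of
$v^\circ=\sum_{\varpi\in\Pi}v_\varpi$ as a dense subset.  An orbit is
constructible, so the image is Zariski-closed, and hence stable under
$G\times T^\C$.  The map $g\mapsto gv^\circ$ embeds its coordinate
ring as a $G$-submodule of $\C[G]^N$.  By the Peter-Weyl theorem
$\C[G]^N=\bigoplus V_\mu^*$, where $V_\mu^*$ is the space of weight
$\mu$ for right translation by $T$.  If $\mu=\sum n_\varpi\varpi$ with
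integers $n_\varpi\ge0$, our submodule contains the nonzero function
$\prod\langle gv^\circ,v_\varpi\rangle^{n_\varpi}$ of weight $\mu$,
and therefore all of $V_\mu^*$.  So it is equal to $\C[G]^N$.
\end{proof}


\section{Notation index}

\begin{tabbing}
\indent \= $M'$; $L'$; $\Phi'$\qquad\quad \= \kill
\> $\Delta$; $\tau$; $M_\tau$ \> polytope; principal face; principal
cross-section, \S\ref{section;cut}\\
\> $\ell_x$ \> weight of the stabilizer on the fibre $L_x$,
\S\ref{section;cut}\\
\> $\tilde M$; $\tilde L$ \> cut of $(M_\tau,L)$ by
$\lambda_0+\bar\tau$, \S\ref{section;cut}\\
\> $M'$; $L'$ \> $K$-space and bundle induced from $(\tilde M,\tilde
L)$, \S\ref{section;cut}\\
\> $h$; $\kappa$ \> $\frac12\abs\Psi^2$; its Hamiltonian vector field,
\S\ref{section;locality}\\
\> $H$; $Q$ \> Hessian of $h$; Hessian of $\Psi^\beta$,
\S\ref{section;locality}\\
\> $D_t$; $\ca D_t$ \> deformed Dirac operator; coupled operator,
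\S\ref{section;locality}\\
\> $A_z$ \> affine space of extensions of $\ell_z|_{\t_z}$ to $\t$,
\S\ref{section;weights}\\
\> $\Pi$; $E$ \> generating dominant weights; sum of their modules,
\S\ref{section;affine}
\end{tabbing}


\end{document}
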